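# Sets of σ-finite (2n−1)-measure are removable for the Oka property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complex $n$-manifold which is dominable by $\mathbb C^n$, or by spanning tubes of lines, outside a set of σ-finite $(2n-1)$-dimensional Hausdorff measure is Oka. Previously the exceptional set had to have measure zero. We also show that an exceptional set of Hausdorff dimension exactly $2n-1$ can destroy even the Oka-1 property.

## 1. Introduction

Throughout, $X$ is a second countable complex manifold of dimension $n\ge1$, and $\mathcal H^s$ is Hausdorff measure for a Riemannian metric. We write $\Delta_r=\{|z|<r\}\subset\mathbb C$, $\Delta=\Delta_1$, $\mathbb T=b\Delta$, and $\mathbb B(p,r)$ for a Euclidean ball.

### Known results

Alarcón and Forstnerič [AF, Theorem 2.2] proved that $X$ is Oka-1 if it is dominable by spanning tubes of lines at every point outside a closed set $E$ with $\mathcal H^{2n-1}(E)=0$.

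The best result since then is due to An, Du, Guo, Wang and Xie [ADGWX], who build on OpenAI's work on K3 surfaces [OAI]. They say that $X$ has the *local approximation property* (LAP) at $x$ if there are a neighbourhood $V$ of $x$, a number $\tau>0$, radii $R_\nu\to\infty$, and holomorphic maps
$$h_{j,\nu}:V\times\Delta_{R_\nu}\to X,\qquad h_{j,\nu}(y,0)=y\qquad(1\le j\le n),$$
converging locally uniformly on $V\times\Delta_\tau$ to maps $h_j$ such that the vectors $\partial_th_j(x,0)$ form a basis of $T_xX$. Dominability by $\mathbb C^n$ at $x$ implies LAP at $x$.

**Theorem 0** [ADGWX, Theorem 1.3]. *A complex manifold is Oka if and only if it has LAP at every point.*

They deduce that $X$ is Oka if it has LAP outside a set $E$ with $\mathcal H^{2n-1}(E)=0$ [ADGWX, Theorem 1.8]. The size condition on $E$ is thus still that of [AF], and it excludes every real hypersurface.

### New results

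**Theorem A.** *Let $E\subset X$ be any set of σ-finite $\mathcal H^{2n-1}$-measure. If $X$ has LAP at every point of $X\setminus E$, then $X$ is Oka. In particular, $X$ is Oka in each of the following cases:*

1. *$X$ is dominable by $\mathbb C^n$, or by a spanning tube of lines, at every point of $X\setminus E$.*
2. *$E$ is closed and every component of $X\setminus E$ is Oka.*

No rectifiability is assumed, and $E$ may disconnect $X$. For example, $E$ may be a countable union of Lipschitz real hypersurfaces, or a nowhere dense subanalytic set.

**Theorem B.** *For every $n\ge2$ there are a domain $X\subset\mathbb C^n$ and a closed set $E\subset X$ of Hausdorff dimension exactly $2n-1$ such that $X\setminus E$ is a connected Oka manifold, but $X$ is not Oka-1.*

So the exponent $2n-1$ cannot be increased in Theorem A or in the theorems of [AF] and [ADGWX]. Nor can σ-finiteness be replaced by $\dim_HE\le2n-1$. In particular, an Oka open subset of full measure does not force the Oka-1 property.

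Let $\Omega\subset X$ be the open set where LAP holds. The known propagation principle [OAI, §2] passes from a circle contained in $\Omega$ to its centre. Theorem A rests on a version in which the circle may leave $\Omega$.

**Theorem C.** *Identify a coordinate domain $U\subset X$ with an open subset of $\mathbb C^n$. Let $\xi\ne0$ and $\overline{\mathbb B}(p,2|\xi|)\subset U$, and put*
$$d(\zeta)=\operatorname{dist}\big(p+\zeta\xi,\ \mathbb C^n\setminus(U\cap\Omega)\big),\qquad\zeta\in\mathbb T.$$
*If $\log d\in L^1(\mathbb T)$ and $\{d=0\}$ has logarithmic capacity zero, then $p\in\Omega$.*

Section 2 proves the approximation tools in the form we need. They are variants of the local-to-global methods of [OAI] and [ADGWX]. The main new arguments are in Sections 3–5. Apart from classical facts, the only result used without proof is Theorem 0.

## 2. Approximation tools

A *cell* is a product of simply connected domains properly contained in $\mathbb C$. Holomorphic functions on a cell are locally uniform limits of polynomials. Put $H_c=\{\operatorname{Re}z<c\}$ and $H=H_0$.

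When we speak of a sequence of maps *on* an open set, we require only that their domains eventually contain each compact subset of it. Let $P\subset P'\subset\mathbb C^m$ be open. A holomorphic map $f:P\to X$ is *approximable from $P'$* if some sequence of holomorphic maps on $P'$, with values in $X$, converges to $f$ locally uniformly on $P$. This property is preserved by locally uniform limits. If $P'=\mathbb C^m$, we call $f$ *extendable*. Polynomial approximation gives:

> (∗) If $f:P\to X$ is extendable and $u$ is a holomorphic map from a cell to $P$, then $f\circ u$ is extendable.

Call $x\in X$ *flexible* if some biholomorphism from an open subset of $\mathbb C^n$ onto a neighbourhood $V$ of $x$ is extendable. By (∗), every holomorphic map from a cell to such a $V$ is then extendable.

We begin with the standard gluing lemma; compare [F, Chapter 5] and [ADGWX, §2].

**Lemma 1.** *Let open sets $A,B\subset\mathbb C^m$ cover a compact convex set $L$. Let $F_\nu$ and $G_\nu$ be sequences of holomorphic maps to $X$ on $A\times\Delta_r^n$ and $B\times\Delta_r^n$, respectively. Suppose both converge locally uniformly on $(A\cap B)\times\Delta_r^n$ to a map $F$ with every $F(z,\cdot)$ injective.*

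*Then there are open sets $A'\Subset A$, $B'\Subset B$ covering $L$ and, for large $\nu$, holomorphic maps $a_\nu:A'\to\mathbb C^n$, $b_\nu:B'\to\mathbb C^n$ tending uniformly to $0$, such that*
$$F_\nu(z,a_\nu(z))=G_\nu(z,b_\nu(z))\quad\text{on }A'\cap B'.$$
*The sets $A'$ and $B'$ can be chosen to contain given compact subsets of $A\cap L$ and $B\cap L$.*

We call the resulting holomorphic maps near $L$ the *glued maps*.

*Proof.* Take a smoothly bounded strongly convex domain $D$ with $L\subset D\Subset A\cup B$. Take a smooth function $\chi$ equal to $0$ near $\bar D\setminus B$ and to $1$ near $\bar D\setminus A$. Choose open subsets $A'\Subset A$ and $B'\Subset B$ of $D$ that contain the given compact sets and contain $D\cap\operatorname{supp}(1-\chi)$ and $D\cap\operatorname{supp}\chi$, respectively.

For bounded holomorphic $u:A'\cap B'\to\mathbb C^n$, solve $\bar\partial w=u\bar\partial\chi$ on $D$ by a linear operator bounded in the sup norm. Then $R_Au=\chi u-w$ and $R_Bu=(\chi-1)u-w$ are holomorphic on $A'$ and $B'$. The operators $R_A,R_B$ are bounded, and $R_Au-R_Bu=u$.

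For large $\nu$ we can write $G_\nu(z,v)=F_\nu(z,v+c_\nu(z,v))$ on $(A'\cap B')\times\Delta^n_{r/2}$, with $c_\nu\to0$ uniformly. By the Cauchy estimates, $u\mapsto c_\nu(\cdot,R_Bu)$ is a contraction of the ball $\|u\|\le\|c_\nu\|$ for large $\nu$. For its fixed point $u$, put $a_\nu=R_Au$ and $b_\nu=R_Bu$. ∎

**Lemma 2.** *Let $K\subset H_c^m$ and $L\subset\mathbb C^m$ be compact. There is a polynomial map $\Theta:\mathbb C^m\to\mathbb C^m$, arbitrarily close to the identity on $K$, such that at each point of $L$ at most one coordinate of $\Theta$ lies outside $H_c$.*

*Proof.* We may take $c=0$. For $m=1$ use the identity. For $m>1$ write $z=(u,v)\in\mathbb C^{m-1}\times\mathbb C$. By Runge's theorem, choose a polynomial $\psi(v)$ close to $0$ on $K$ and close to a large negative constant on $L_+=L\cap\{\operatorname{Re}v\ge0\}$. Put $\sigma(u,v)=u+\psi(v)(1,\dots,1)$.

Then $K'=\sigma(K\cup L_+)$ is compact in $H^{m-1}$. Induction applied to $K'$ and $\sigma(L)$ gives a map $\Theta'$, which we choose with $\Theta'(K')\subset H^{m-1}$. Take $\Theta=(\Theta'\circ\sigma,v)$. ∎

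**Lemma 3.** *Let $V$ be a neighbourhood of $x$, and let $P_1\times P'\subset\mathbb C\times\mathbb C^{n-1}$ be a cell. If every holomorphic map $P_1\times P'\to V$ is approximable from $\mathbb C\times P'$, then $x$ is flexible.*

*Proof.* The hypothesis does not depend on the cell: use Riemann maps in all variables and approximate the one in the first variable by polynomials.

Let $\phi:H^n\to V$ be an open embedding with $x\in\phi(H_{-3}^n)$. For each $j$, the map $\phi$ is the limit of a sequence $\phi_{j,\nu}$ on $H^{j-1}\times\mathbb C\times H^{n-j}$.

Given a compact set $K\subset H_{-3}^n$ and a closed ball $L\supset K$, take $\Theta$ from Lemma 2 with $c=-3$. Then $L$ is covered by $A=\Theta^{-1}(H_{-2}^n)\supset K$ and the pairwise disjoint sets
$$B_j=\{\operatorname{Re}\Theta_j>-3,\ \operatorname{Re}\Theta_i<-3\text{ for }i\ne j\}.$$
For $v\in\Delta^n$, glue $\phi(\Theta(z)+v)$ on $A$ to $\phi_{j,\nu}(\Theta(z)+v)$ on the sets $B_j$. The glued maps converge on $K$ to $\phi\circ\Theta$, which is as close to $\phi$ as we wish. So $\phi|_{H^n_{-3}}$ is extendable. ∎

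By a *spray* we mean a holomorphic map $s:V\times\Delta_\tau\to X$, with $V\subset X$ open, $0<\tau\le\infty$ and $s(y,0)=y$, that is a locally uniform limit of holomorphic maps $V\times\Delta_{R_\nu}\to X$ with $R_\nu\to\infty$. Say that $x$ is *reached by a chain* if there are a point $x_0$ and sprays $s_1,\dots,s_k$ such that
$$(t_1,\dots,t_k)\longmapsto s_k(\cdots s_2(s_1(x_0,t_1),t_2)\cdots,t_k)$$
is defined and submersive near some $t^0$ and sends $t^0$ to $x$.

A spanning tube of lines is a set $T=\Lambda+W\subset\mathbb C^N$, where $\Lambda$ is a connected union of affine lines $\Lambda_1,\dots,\Lambda_N$ with linearly independent directions $v_j$. As in the proofs in [AF], the set $W$ of translations is open.

**Proposition 4.** *The following are equivalent: (a) $X$ has LAP at $x$; (b) $x$ is reached by a chain; (c) $x$ is flexible. They hold if $X$ is dominable at $x$ by a spanning tube of lines.*

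*Proof.* For (a)⇒(b), take $s_j=h_j$, $x_0=x$ and $t^0=0$.

For (c)⇒(a), let $\phi_\nu$ be a sequence on $\mathbb C^n$ converging to a chart $\phi$ at $x$. On a fixed neighbourhood of $x$, the maps $\phi_\nu$ have local inverses $\lambda_\nu\to\phi^{-1}$. Take $h_{j,\nu}(y,t)=\phi_\nu(\lambda_\nu(y)+te_j)$.

For (b)⇒(c) we use scalar substitution, as in [ADGWX, §3]. The chain map has a holomorphic section on a neighbourhood $V$ of $x$. Hence every holomorphic $f:H\times\Delta^{n-1}\to V$ equals $f_k$, where
$$f_0\equiv x_0,\qquad f_i=s_i(f_{i-1},u_i),$$
and the $u_i$ are holomorphic functions. We show by induction that $f_i$ is approximable from $\mathbb C\times\Delta^{n-1}$. Lemma 3 then gives (c).

Let $L=\bar\Delta_R\times\bar\Delta_\rho^{n-1}$ with $\rho<1$, and let $K=L\cap\{\operatorname{Re}z_1\le-3\delta\}$ with $\delta>0$ small. By the inductive hypothesis, choose $g$ holomorphic near $L$ and close to $f_{i-1}$ on $L\cap\{\operatorname{Re}z_1\le-\delta\}$.

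On a small convex neighbourhood $L^+$ of $L$ there is a holomorphic map $F:L^+\times\Delta_r^n\to X$ with $F(\cdot,0)=g$ and every $F(z,\cdot)$ injective. This is a standard consequence of Siu's Stein neighbourhood theorem and the triviality of $g^*TX$; see [ADGWX, Lemma 2.3]. Put
$$A=L^+\cap\{\operatorname{Re}z_1>-2\delta\},\qquad B=L^+\cap\{\operatorname{Re}z_1<-\delta\}.$$
After shrinking $L^+$ and $r$, the set $F(B\times\Delta_r^n)$ lies in the open set over which $s_i$ is defined.

The compact convex sets $K$ and $\overline{A\cap B}$ are disjoint. By the Oka–Weil theorem, there are polynomials $q_\nu$ tending to $u_i$ on the first and to $0$ on the second. Choose approximants $s_{i,\nu}\to s_i$ defined for $|t|\le\sup_B|q_\nu|$. Glue $F$ on $A$ to $s_{i,\nu}(F(z,v),q_\nu(z))$ on $B$. The glued maps converge on $K$ to $s_i(g,u_i)$, which is close to $f_i$. This completes the induction.

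Finally, a tube $T=\Lambda+W$ carries the sprays $y+tv_j$ over the open sets $\Lambda_j+W$. Any $z\in\Lambda+w$, $w\in W$, is the end of a walk along the lines of $\Lambda+w$ that uses every line. So $z$ is reached by a chain, and $T$ has an extendable chart $\phi$ at $z$. If $\sigma:T\to X$ is submersive at $z$, then the restriction of $\sigma\circ\phi$ to a small piece of a suitable affine $n$-plane is an extendable chart at $\sigma(z)$. ∎

**Proposition 5.** *Let $U\subset X$ be a coordinate domain. Every holomorphic map $g$ from a cell to $U\cap\Omega$ is extendable.*

*Proof.* Identify $U$ with an open subset of $\mathbb C^n$. Call a product of rectangles a *box*. By (∗) and exhaustion, it suffices to consider $g$ holomorphic near a closed box $Q_0$. For a small closed box $Q_1$ about $0\in\mathbb C^n$, the map $f(z,w)=g(z)+w$ sends $Q_0\times Q_1\subset\mathbb C^m$ into $U\cap\Omega$.

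Call a closed sub-box *good* if $f$ is extendable on a neighbourhood of it. All sufficiently small sub-boxes are good, by Proposition 4 and compactness. It therefore suffices to prove that a box $Q$ is good whenever the two halves obtained by bisecting one side are good. Number the variables so that the first one is being cut.

Let $P$ be a slightly larger open box concentric with $Q$, and put $\Sigma=\{|\operatorname{Re}\zeta_1|<1\}$. Choose a product of Riemann maps $\kappa:\Sigma\times H^{m-1}\to P$ whose first factor sends the imaginary axis onto the cutting segment. This is possible by symmetry. That factor is continuous up to the boundary, including $\pm i\infty$, so it maps a thin strip about the axis close to the segment.

By (∗), for small $\eta,r>0$ the map $F(\zeta,v)=f(\kappa(\zeta))+v$ is therefore extendable on each of the cells
$$\{-1<\operatorname{Re}\zeta_1<\eta\}\times H^{m-1}\times\Delta_r^n,\qquad\{-\eta<\operatorname{Re}\zeta_1<1\}\times H^{m-1}\times\Delta_r^n.$$
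Let $F'_\nu$ and $F''_\nu$ be corresponding sequences on $\mathbb C^{m+n}$.

Let $K\subset\Sigma\times H_{-2\delta}^{m-1}$ be compact, where $\delta>0$. Let $L\supset K$ be a closed ball and $L^+$ a larger open ball. Lemma 2 gives a polynomial map $\Theta=(\Theta_2,\dots,\Theta_m)$, close to $(\zeta_2,\dots,\zeta_m)$ on $K$, with at most one coordinate outside $H_{-2\delta}$ at each point of $L^+$.

Let $R$ bound $|\zeta_1|$ and all $|\Theta_j|$ on $L^+$. For $0<\varepsilon<1/m$, choose a polynomial $\psi$ with
$$|\psi|<\varepsilon\ \text{ on }\bar\Delta_R\cap\bar H_{-2\delta},\qquad\operatorname{Re}\psi>R+2\ \text{ on }\bar\Delta_R\setminus H_{-\delta}.$$
Put $h=\zeta_1+\sum_j\psi(\Theta_j)$ and $\Psi=(h,\Theta)$. Then $\Psi$ is close to the identity on $K$. At a point of $L^+$ where some $\Theta_j\notin H_{-\delta}$, all the other terms $\psi(\Theta_i)$ are smaller than $\varepsilon$ in modulus, so $\operatorname{Re}h>1$.

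Set $A=L^+\cap\{\operatorname{Re}h<\eta\}$ and $B=L^+\cap\{\operatorname{Re}h>-\eta\}$. We have shown that
$$\Psi(A\cap B)\subset\{|\operatorname{Re}\zeta_1|<\eta\}\times H^{m-1}.$$
Thus we can glue $F'_\nu(\Psi(\zeta),v)$ on $A$ to $F''_\nu(\Psi(\zeta),v)$ on $B$. The glued maps converge to $f\circ\kappa\circ\Psi$ on both $K\cap\{\operatorname{Re}h\le0\}$ and $K\cap\{\operatorname{Re}h\ge0\}$. Hence $f\circ\kappa$ is extendable, and so is $f|_P$ by (∗). ∎

## 3. Proof of Theorem C

We use an outer function to make all discs of a family leave $\Omega$ only at the same boundary points. A starlike map then sends those points to infinity. The substitution $z\mapsto z^N$ is familiar from Poletsky's theory of discs, and the second step is in the spirit of exposing boundary points [FW].

Translate so that $p=0$, and suppose that $0\notin\Omega$. Then $d\le|\xi|$. Put $Z=\{d=0\}$. Let $\omega$ be an outer function on $\Delta$ such that $\log|\omega|$ is the Poisson integral of $\log d$. Then $0<|\omega|\le|\xi|$, and $|\omega|$ extends continuously to $\bar\Delta\setminus Z$ with boundary values $d$.

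Put $V=\mathbb B(0,|\omega(0)|/2)$. We show that every holomorphic $f:\Delta\times\Delta^{n-1}\to V$ is approximable from $\mathbb C\times\Delta^{n-1}$. By Lemma 3 and Proposition 4, this gives the contradiction $0\in\Omega$.

**Step 1: pinning the boundary.** Define
$$f_N(z,y)=z^N\xi+\frac{\omega(z^N)}{\omega(0)}f(z,y).$$
Then $f_N\to f$ locally uniformly, so it suffices to treat $f_N$ for a fixed $N$. We have
$$|f_N(z,y)-z^N\xi|\le\tfrac12|\omega(z^N)|.$$
In particular, $f_N$ takes values in $\overline{\mathbb B}(0,3|\xi|/2)\subset U$.

The compact set $Z_N=\{\zeta\in\mathbb T:\zeta^N\in Z\}\cup\{1\}$ has capacity zero. If $\zeta\in\mathbb T\setminus Z_N$, then for all $z\in\Delta$ near $\zeta$ and all $y\in\Delta^{n-1}$,
$$f_N(z,y)\in\overline{\mathbb B}\big(\zeta^N\xi,\tfrac34d(\zeta^N)\big)\subset U\cap\Omega.\tag{1}$$

**Step 2: sending $Z_N$ to infinity.** By Evans's theorem [R, §5.5], $Z_N$ carries a probability measure $\mu$ such that $\int\log|z-\zeta|\,d\mu(\zeta)\to-\infty$ as $z\to Z_N$. For finite $Z_N$, which is all that Theorem A needs, take the normalized counting measure. For $0<\varepsilon<1$ put
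$$\psi(z)=z\exp\Big(-\varepsilon\int\log(1-z\bar\zeta)\,d\mu(\zeta)\Big).$$
Then
$$\operatorname{Re}\frac{z\psi'(z)}{\psi(z)}=1+\varepsilon\int\operatorname{Re}\frac{z\bar\zeta}{1-z\bar\zeta}\,d\mu(\zeta)\ge1-\frac\varepsilon2>0.$$
So $\psi$ is univalent and starlike. For $0<s<1$ we have $\psi(\Delta_s)=\{\rho e^{i\theta}:0\le\rho<\varrho_s(\theta)\}$, where $\varrho_s(\theta)$ is continuous in $\theta$ and strictly increasing in $s$. Moreover, $|\psi(z)|\to\infty$ as $z\to Z_N$, and $\psi\to\mathrm{id}$ locally uniformly as $\varepsilon\to0$.

Fix a closed disc $K_1\subset\Delta$, a closed polydisc $K_2\subset\Delta^{n-1}$, and $R>1$. Fix $\varepsilon$ so small that $K_1\subset\psi(\Delta)$ and that
$$g(w,y)=f_N(\psi^{-1}(w),y)$$
is as close to $f_N$ on $K_1\times K_2$ as desired.

**Step 3: filling in.** The closure of $\{z\in\Delta:|\psi(z)|\le2R\}$ misses $Z_N$. By (1) and compactness, there are $s_0\in(0,1)$ and a compact set $C\subset U\cap\Omega$ such that
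$$f_N(z,y)\in C\quad\text{whenever }s_0<|z|<1\text{ and }|\psi(z)|\le2R.\tag{2}$$
Choose $s\in(s_0,1)$ with $K_1\subset W:=\psi(\Delta_s)$ and $|\psi(s)|>2R$. The open set $\{\varrho_s<2R\}$ is then a proper subset of the circle, so its components are arcs. Finitely many of them, say $J_1,\dots,J_q$, cover $\{\varrho_s\le R\}$. Put
$$B_l=\{\rho e^{i\theta}:\theta\in J_l,\ \rho>\varrho_{s_0}(\theta)\}.$$
These sets are pairwise disjoint, and together with $W$ they cover $\bar\Delta_R$. Each $W\cap B_l$ is simply connected. By (2), $g$ maps $(W\cap B_l)\times\Delta^{n-1}$ into $C$.

For small $r$, the map $F(w,y,v)=g(w,y)+v$ sends $W\times\Delta^{n-1}\times\Delta_r^n$ into $U$. It sends each cell $(W\cap B_l)\times\Delta^{n-1}\times\Delta_r^n$ into $U\cap\Omega$. By Proposition 5, on this cell it is the limit of a sequence $G_{l,\nu}$ on $\mathbb C^{2n}$.

Glue $F$ over $W\times\Delta^{n-1}$ to the maps $G_{l,\nu}$ over $B_l\times\Delta^{n-1}$. We obtain holomorphic maps near $\bar\Delta_R\times K_2$ that converge to $g$ on $K_1\times K_2$. Hence $f_N$ is approximable from $\mathbb C\times\Delta^{n-1}$. ∎

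## 4. Proof of Theorem A

Hausdorff measure does not control the size of the $\delta$-neighbourhoods of a set, so Fubini's theorem does not supply the integrability required in Theorem C. However, one good circle with one centre is enough.

**Lemma 6.** *Let $E$ be a nonempty relatively closed subset of an open set $U\subset\mathbb C^n$, of σ-finite $\mathcal H^{2n-1}$-measure. There are $p\in E$ and $\xi\ne0$ with $\overline{\mathbb B}(p,2|\xi|)\subset U$ such that*
$$\operatorname{length}\{\zeta\in\mathbb T:\operatorname{dist}(p+\zeta\xi,E)<\delta\}=O(\delta)\qquad(\delta\to0).\tag{3}$$

*Proof.* Suppose that (3) always fails. Put $\alpha=2n-1$ and $c=\frac12\,360^{-\alpha}$, and fix an integer $M\ge2/c$. We construct a probability measure on $E$ that vanishes on every set of finite $\mathcal H^\alpha$-measure.

*The children of a ball.* Let $B=\overline{\mathbb B}(p,r)\subset U$ with $p\in E$. Let $Y$ be the open ball with centre $(r/3,0)$ and radius $r/12$ in $\mathbb R\times\mathbb C^{n-1}\cong\mathbb R^\alpha$. For $\xi\in Y$ put $C_\xi=p+\mathbb T\xi$. Then
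$$|\xi-\xi'|\le3\operatorname{dist}(C_\xi,C_{\xi'})\qquad(\xi,\xi'\in Y).\tag{4}$$
Indeed, let $t=|\zeta\xi-\xi'|$ with $\zeta\in\mathbb T$. The first coordinates give $t\ge\frac r4|\zeta-1|$, and hence $|\xi-\xi'|\le t+|\zeta-1||\xi|\le3t$.

For each $\xi\in Y$ there are arbitrarily small $\delta$ for which $C_\xi$ contains $M$ points at mutual distances greater than $10\delta$, each within $\delta$ of $E$. Otherwise, for all small $\delta$, the set in (3) would be covered by $M$ arcs of length $O(\delta)$.

By Vitali's covering theorem, there are finitely many such pairs $(\xi_i,\delta_i)$ for which the closed $\alpha$-dimensional balls $Y_i$, with centres $\xi_i$ and radii $30\delta_i$, are disjoint, lie in $Y$, and fill at least half of its volume. Thus
$$\sigma:=\sum_i\delta_i^\alpha\ge cr^\alpha,\qquad\delta_i\le r/360.$$

For each $i$ and each of the $M$ points on $C_{\xi_i}$, choose $q\in E$ within $\delta_i$ of that point. Call $\overline{\mathbb B}(q,\delta_i)$ a *child* of $B$ with index $i$, and give it weight $\delta_i^\alpha/(M\sigma)$. The children lie in $B$, and their weights sum to $1$.

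Two children with the same index $i$ are more than $6\delta_i$ apart. By (4), children with indices $i\ne j$ are more than $8(\delta_i+\delta_j)$ apart. So the distance between any two children exceeds both radii.

*The measure.* Start with one such ball, of radius $r_0$, and iterate. We obtain a Cantor set $\mathcal C\subset E$, and the weights define a nonatomic probability measure $\mu$ on it. A ball $B$ of generation $k$ and radius $r$ satisfies
$$\mu(B)\le(cM)^{-k}(r/r_0)^\alpha\le2^{-k}(r/r_0)^\alpha.$$

Let $T\subset\mathcal C$ be a closed set of diameter $s>0$. Let $B$ be the ball of latest generation containing $T$, with generation $k$ and radius $r$. Then $T$ meets at least two children of $B$, so each child that it meets has radius at most $s$.

Let $I$ be the set of indices of these children. For $i,j\in I$, the circles $C_{\xi_i}$ and $C_{\xi_j}$ are at distance at most $5s$, so $|\xi_i-\xi_j|\le15s$ by (4). The disjoint balls $Y_i$, $i\in I$, therefore lie in a ball of radius $45s$. This gives $\sum_{i\in I}\delta_i^\alpha\le(3s/2)^\alpha$, and so
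$$\mu(T)\le\frac{\mu(B)}\sigma\sum_{i\in I}\delta_i^\alpha\le\frac{(3/2)^\alpha}{c\,r_0^\alpha}\,2^{-k}s^\alpha.$$

Each generation consists of finitely many disjoint closed balls. Hence $k\to\infty$ as $s\to0$, uniformly in $T$. Thus $\mu(T)=o((\operatorname{diam}T)^\alpha)$ uniformly, and $\mu$ vanishes on every set of finite $\mathcal H^\alpha$-measure. By σ-finiteness $\mu(E)=0$, a contradiction. ∎

*Proof of Theorem A.* The closed set $X\setminus\Omega$ lies in $E$, so it has σ-finite $\mathcal H^{2n-1}$-measure. Suppose it meets a coordinate domain $U$. Apply Lemma 6 to $U\setminus\Omega$ to obtain $p\notin\Omega$ and $\xi$.

Since $\overline{\mathbb B}(p,2|\xi|)\subset U$, the function in Theorem C is $d(\zeta)=\operatorname{dist}(p+\zeta\xi,U\setminus\Omega)$. By (3), $\log d$ is integrable. Each zero of the Lipschitz function $d$ is the centre of an arc of length at least $2\delta/|\xi|$ contained in $\{d<\delta\}$, for small $\delta$. So (3) also shows that $d$ has finitely many zeros.

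Theorem C gives $p\in\Omega$, a contradiction. Hence $\Omega=X$, and $X$ is Oka by Theorem 0. Case 1 follows from Proposition 4. Case 2 follows from Theorem 0 applied to $X\setminus E$. ∎

## 5. Proof of Theorem B

Gross's star theorem says that an inverse branch of an entire function continues along almost every ray. We prove a statement of this kind in which the paths are confined to one fixed set of dimension one.

Put $\ell_k=1000^{-k}/k!$ for $k\ge0$, so that $\ell_k/\ell_{k+1}=1000(k+1)$. A *tent of level $k$* is a function
$$b_{k,a}(x)=\max\{0,\ 2\ell_k-|x-a-2\ell_k|\},\qquad a\in\ell_k\mathbb Z.$$
Its support is $[a,a+4\ell_k]$, and it equals $x-a$ on $[a,a+2\ell_k]$. A *profile* is a finite sum $\Phi$ of tents with signs $\pm$, in which tents of the same level have supports with disjoint interiors. The zero function is allowed. Define
$$S=\overline{\{x+i\Phi(x):0\le x\le1,\ \Phi\text{ a profile}\}},\qquad S_1=S\cap\{\operatorname{Re}w=1\}.$$

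The tents of level at least $k$ contribute at most $3\ell_k$ to $|\Phi|$. Hence $|\Phi|\le3$, and $|\Phi(x)-\Phi(x')|\le k|x-x'|+6\ell_k$ for every $k$. So $S$ is compact and the profiles are equicontinuous.

At each $x$, the level-$j$ part of a profile agrees with one of nine fixed $1$-Lipschitz functions. These are $0$ and the signed sums of all $b_{j,a}$ with $a/\ell_j$ in a fixed residue class modulo $4$. Thus $S$ lies within $3\ell_k$ of $9^k$ graphs of $k$-Lipschitz functions, and is covered by $O((k+1)9^k/\ell_k)$ squares of side $\ell_k$. Since $[0,1]\subset S$ and $k=o(\log(1/\ell_k))$, the set $S$ has box dimension $1$. In particular, it has area zero.

**Proposition 7.** *Let $f$ be entire, with $f(z_0)=0$ and $f'(z_0)\ne0$. There is a compact connected set $\Gamma\ni z_0$ with $f(\Gamma)\subset S$ and $f(\Gamma)\cap S_1\ne\emptyset$.*

*Proof.* After an affine change of the variable, we may assume that $|f|>7$ on $\bar\Delta_3$. The critical values of $f$ are countable and $S$ has area zero. So there are arbitrarily small $c\in\mathbb C$ for which $F=f+c$ has no critical value in $S$. Let $z_c$ be the zero of $F$ near $z_0$.

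We construct a path in $F^{-1}(S)$ from $z_c$ to $F^{-1}(S_1)$ that stays in a compact set independent of $c$. A Hausdorff limit of these paths as $c\to0$ is the required $\Gamma$.

**Step 1: a tree of inverse branches.** A *state* consists of a level $k\ge0$, a position $a\in\ell_k\mathbb Z\cap[0,1]$, a profile $\Phi$, and a holomorphic branch $g$ of $F^{-1}$ on
$$Q=\{x+iy:|x-a|<\ell_{k+1}/5,\ |y-\Phi(x)|<\ell_{k+1}/5\}.$$
A tent of $\Phi$ is *pending* if its support extends to the right of $a$. We require that all tents start at or before $a$, and that all pending tents have level at most $k-2$. Put
$$C=\{x+iy:a<x<a+2\ell_k,\ |y-\Phi(x)|<(x-a)/2\}.$$
In the coordinates $(x,y-\Phi(x))$, the set $Q$ is a square and $C$ is a triangle with a vertex at the centre of $Q$.

The initial state has $a=0$, $\Phi=0$ and $g(0)=z_c$. Its level $k_0$ is large and is the same for all small $c$. A state with $a=1$ is terminal. Any other state has $a+\ell_k\le1$, and its successors are defined as follows.

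* **Advance.** If $g$ extends holomorphically to $Q\cup C$, there is one successor. It has the same profile and position $a'=a+\ell_k$. Its level is $k-1$ if $k\ge1$, $a'\in\ell_{k-1}\mathbb Z$, and no tent of level $k-2$ is pending at $a'$. Otherwise its level is $k$.
* **Fork.** If $g$ does not extend, there are two successors. They have level $k+2$, position $a'=a+\ell_{k+1}/10$, and profiles $\Phi\pm b_{k,a}$.

Put $D=Q\cup C$ for an advance and $D=Q$ otherwise. In each case the set $Q$ of a successor lies in $D$, and its branch is the restriction of $g$. The requirements on states are preserved.

The graph of the successor's profile over $[a,a']$ also lies in $D$, and the profile is unchanged to the left of $a$. Applying the successive branches, we obtain for every state an $F$-lift of the graph of $\Phi$ over $[0,a]$. It starts at $z_c$ and ends at $g(a+i\Phi(a))$.

The *future* of a state is the union of the open sets $g(D)$ over that state and all its descendants.

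**Step 2: the two successors of a fork have disjoint futures.** Let the fork have data $k,a,\Phi,g,Q,C$, and put $a'=a+\ell_{k+1}/10$. Let $t^\pm$ be the $\pm$ successor or one of its descendants, with profile $\Phi^\pm$, branch $g^\pm$ and domain $D^\pm$.

After the fork, the level stays at least $k+2$ while the position is less than $a+4\ell_k$. Thus the later tents vanish for $x\le a'$, and they contribute at most $3\ell_{k+2}\le0.003\,\ell_{k+1}$ on $[a',a+2\ell_k]$. Therefore
$$\pm\big(\Phi^\pm(x)-\Phi(x)\big)>(x-a)/2\qquad(a<x\le a+2\ell_k).\tag{5}$$

We claim that every $x+iy\in D^\pm$ satisfies
$$x>a+2\ell_k\quad\text{or}\quad\pm(y-\Phi(x))>0.\tag{6}$$
If $t^\pm$ has position less than $a+4\ell_k$, then on $D^\pm$ we have $x>a+0.09\,\ell_{k+1}$ and $|y-\Phi^\pm(x)|<\ell_{k+2}$. So (5) gives (6). The first descendant with position at least $a+4\ell_k$ has level at least $k+1$, so its domain lies in $\{x>a+2\ell_k\}$. The left edge of the domain never moves left in passing to a successor. This proves (6).

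Suppose that $z\in g^+(D^+)\cap g^-(D^-)$. Then $F(z)\in D^+\cap D^-$, so $x_1=\operatorname{Re}F(z)>a+2\ell_k$ by (6).

The graphs of $\Phi^\pm$ over $[a,x_1]$ have lifts $\gamma^\pm$ that start at $g(a+i\Phi(a))$ and end at $g^\pm(x_1+i\Phi^\pm(x_1))$. Indeed, if $x_1$ exceeds the position of $t^\pm$, prolong the lift from Step 1 using $g^\pm$. Otherwise truncate it and use uniqueness of lifts, which holds because $S$ contains no critical value.

Join these two endpoints to $z$ by the $g^\pm$-images of vertical segments in $D^\pm$. Going out along $\gamma^-$ and back along $\gamma^+$, we obtain a piecewise smooth loop $\Lambda$. By (5), $F\circ\Lambda$ winds once around every $w\in C$. The argument principle gives, counting multiplicities,
$$\sum_{F(\zeta)=w}\operatorname{ind}_\Lambda(\zeta)=1\qquad(w\in C).\tag{7}$$

Take $x\in(a,a+2\ell_k)$ which is not the real part of a critical value. The components of $\{\operatorname{Re}F=x\}$ are properly embedded lines, and $\operatorname{Im}F$ is strictly monotone on each. The loop meets this level set only at $\gamma^+(x)$ and $\gamma^-(x)$. Removing these two points leaves at most one bounded component, and $\operatorname{ind}_\Lambda$ vanishes on all the unbounded ones.

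By (7), each $w\in C$ with $\operatorname{Re}w=x$ therefore has exactly one preimage of nonzero index. It lies on the bounded component and has index $1$. By the residue theorem, it equals
$$G(w)=\frac1{2\pi i}\int_\Lambda\frac{\zeta F'(\zeta)}{F(\zeta)-w}\,d\zeta.$$
The function $G$ is holomorphic on $C$. For $x<a'$, the bounded component is the $g$-image of the vertical segment in $Q$ between the two graphs. Hence $G=g$ on an open subset of the connected set $Q\cap C$, and so on all of it. Thus $g$ extends to $Q\cup C$, contrary to the definition of a fork.

**Step 3: a length bound.** All domains $D$ lie in $\bar\Delta_5$, so all futures lie in $\{|z|>3\}$. On this region use the metric
$$\lambda(z)|dz|=\frac{|dz|}{|z|\log|z|}.$$
Its total area is less than $2\pi$. Starting from the initial state, choose at each fork a successor whose future has the smaller area. By Step 2, after $j$ forks the future has area at most $2\pi\,2^{-j}$. Below, implied constants depend only on $k_0$.

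Consider a nonterminal state reached after exactly $j$ forks. Its profile is $j$-Lipschitz, and its level satisfies $k\le k_0+2j$. The piece of graph traversed in the next move has length at most $(j+2)\ell_k$. Each point $w$ of this piece is the centre of a disc in $D$ of radius
$$\rho=\frac{\ell_{k+1}}{100(j+1)}.$$

By Koebe's theorem, $g(D)$ contains the disc of radius $\rho|g'(w)|/4$ about $g(w)$. This disc lies in $\{|z|>3\}$, so its radius is less than $|g(w)|$, and $\lambda\ge\lambda(g(w))/4$ on it. Comparing areas gives
$$\lambda(g(w))\,|g'(w)|=O(2^{-j/2}/\rho).$$
Hence the lift of this piece has $\lambda$-length $O((j+1)^32^{-j/2})$.

There are only $O((k+1)^2)$ consecutive advances at level $k$. This is clear for $k=0$. For $k\ge1$, any pending tent of level $k-2$ ends within distance $4\ell_{k-2}$, and the level drops within a further distance $\ell_{k-1}$. So only $O((j+1)^3)$ states are visited after exactly $j$ forks.

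The whole lifted path therefore has $\lambda$-length
$$O\Big(\sum_{j\ge0}(j+1)^62^{-j/2}\Big)=O(1).$$
This bounds $\log\log|z|$ along the path. So the path lies in a compact set independent of $c$ and has finite Euclidean length.

**Step 4: termination.** Suppose that the process never ends. By Step 3 there are then infinitely many forks. Each move at level $k$ increases the position by at least $\ell_{k+1}/10$, so the levels tend to infinity. The lifted path converges to a point $z_*$ with $F(z_*)\in S$, and hence $F'(z_*)\ne0$.

By equicontinuity of the profiles, the sets $Q\cup C$ shrink to $F(z_*)$. For all late states, $g$ is therefore a restriction of the local inverse of $F$ at $z_*$, and this inverse is defined on $Q\cup C$. So all late moves are advances, a contradiction.

The process thus ends at position $1$, and the lifted path is the required one. ∎

*Proof of Theorem B.* Let $\mathbb B$ be the open unit ball of $\mathbb C^{n-1}$, and put
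$$X=\mathbb C^n\setminus\big((S\times b\mathbb B)\cup(S_1\times\overline{\mathbb B})\big),\qquad E=X\cap(S\times\overline{\mathbb B})=(S\setminus S_1)\times\mathbb B.$$
The set $E$ is closed in $X$. It contains $[0,1)\times\mathbb B$, and $S$ has box dimension $1$, so $\dim_HE=2n-1$.

We have $X\setminus E=V_1\cup V_2$, where
$$V_1=\mathbb C\times(\mathbb C^{n-1}\setminus\overline{\mathbb B}),\qquad V_2=(\mathbb C\setminus S)\times\mathbb C^{n-1}.$$
Translation of the first coordinate is a spray on $V_1$. Translations of the other coordinates are sprays on $V_2$.

Fix $x_0\in V_1\cap V_2$. Any point of $V_2$ is reached from $x_0$ by changing the first coordinate and then the others. Any point of $V_1$ is reached in the opposite order. The chain maps are translations of $\mathbb C^n$, so they are submersive. Thus $X\setminus E$ is connected, and it is Oka by Proposition 4 and Theorem 0. It is dense in $X$, so $X$ is connected.

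If $X$ were Oka-1, jet interpolation would give a holomorphic map $(f,h):\mathbb C\to X\subset\mathbb C\times\mathbb C^{n-1}$ with $f(0)=0$, $h(0)=0$ and $f'(0)=1$. Take $\Gamma\ni0$ from Proposition 7. On $\Gamma$ the values of $f$ lie in $S$, so $|h|\ne1$ there. By connectedness, $|h|<1$ on $\Gamma$. Then some point of $\Gamma$ is mapped into $S_1\times\mathbb B$, which is disjoint from $X$. This contradiction proves the theorem. ∎
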